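\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Rem}{{\mathcal R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Minimal errors for SDEs with discontinuous drift coefficient]{Exact asymptotics of the minimal error of adaptive methods for SDEs with discontinuous drift coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a scalar stochastic differential equation (SDE) with piecewise smooth coefficients whose diffusion coefficient is Lipschitz continuous and does not vanish where the drift jumps. Yaroslavtseva~\cite{Y22} showed that $n$ sequential evaluations of the driving Brownian motion on average suffice to approximate the solution with $L_p$-error $O(1/n)$. We determine the minimal error of adaptive methods at the final time up to a factor $1+o(1)$ for every such SDE. It is asymptotic to $C/n$ or to $C/n^{3/2}$ with $C>0$, or it is zero. We characterize the three cases and identify $C$, for every $p\in[1,\infty)$ and for cost constraints ranging from the average to the maximal number of evaluations. Non-degeneracy of the diffusion coefficient is not needed if the SDE has a unique strong solution. The formula for the limit of $n$ times the minimal error extends to a class of SDEs whose drift coefficient is only locally of bounded variation.
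\end{abstract}

\maketitle

\section{Introduction}

Let $x_0\in\R$, let $\mu,\sigma\colon\R\to\R$ and let $W$ be a one-dimensional Brownian motion. We study the SDE
\begin{equation}\label{sde}
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\quad t\ge0,\qquad X_0=x_0.
\end{equation}
Throughout we suppose that \eqref{sde} has a unique strong solution $X$ and, to exclude a trivial case, that $X$ is not deterministic on $[0,1]$. We ask how well $X_1$ can be approximated in $L_p$ from finitely many values of $W$ when $\mu$ is discontinuous.

This question has mostly been studied under the following conditions, in which $-\infty=\xi_0<\xi_1<\dots<\xi_{k+1}=\infty$.
\begin{itemize}
\item[($\mu$1)] $\mu$ is Lipschitz continuous on each interval $(\xi_{i-1},\xi_i)$.
\item[($\mu$2)] $\mu$ has a Lipschitz continuous derivative on each of these intervals.
\item[($\sigma$0)] $\sigma(\xi_i)\ne0$ for $i=1,\dots,k$.
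\item[($\sigma$1)] $\sigma$ is Lipschitz continuous on $\R$.
\item[($\sigma$2)] $\sigma$ has a Lipschitz continuous derivative on each interval $(\xi_{i-1},\xi_i)$.
\end{itemize}
Under ($\mu$1), ($\sigma$0) and ($\sigma$1) a unique strong solution exists and Euler-type schemes have error rate $1/2$, see \cite{LS16,MGY20} and, for an adaptive scheme, \cite{NSS19}. Under all five conditions the rate $3/4$ is attained with equidistant evaluations \cite{MGY22}, and in general no choice of fixed evaluation sites does better \cite{Ell24,MGY23}. Yaroslavtseva \cite[Theorem 2]{Y22} proved under the same five conditions that an adaptive method has rate $1$ in terms of the average number of evaluations. Schwarz \cite{Sch25} extended this to jump-diffusions. A lower bound of order $1/n$ is given in \cite{HHMG19}. It requires that $X$ reach an interval on which the coefficients are smooth and neither $\sigma$ nor
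\[
\Gamma_{\mu,\sigma}=\mu'\sigma-\mu\sigma'-\tfrac12\sigma^2\sigma''
\]
vanishes. These results leave the asymptotic constant open, and for some equations also the rate.

We determine both. For $p\in[1,\infty)$ and $q\in[1,\infty]$ put
\[
e_n^{p,q}=\inf\bigl\{\|X_1-\widehat X\|_p\colon \widehat X\text{ is an adaptive method with }\|N(\widehat X)\|_q\le n\bigr\},
\]
where $N(\widehat X)$ is the number of evaluations of $W$. The case $q=1$ is the setting of \cite{Y22}, and $q=\infty$ imposes the budget $n$ on almost every path. Let
\[
m_p=\|W_1\|_p,\qquad \frac1{r_1}=\frac1p+\frac1q,\qquad \frac1{r_2}=\frac1p+\frac3{2q}.
\]
Assume only ($\mu$1), ($\sigma$1) and ($\sigma$2). We prove that
\begin{equation}\label{main1}
\lim_{n\to\infty}n\cdot e_n^{p,q}=\frac{m_p}{\sqrt{12}}\,\|R\|_{r_1},\qquad R=\Bigl(\int_0^1|D_t\,\Gamma_{\mu,\sigma}(X_t)|^{2/3}dt\Bigr)^{3/2},
\end{equation}
where $D$ is an explicit process that involves the local times of $X$ at the jumps of $\mu$. If this limit is zero, then either $X_1$ is a function of $W_1$, or
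\begin{equation}\label{main2}
\lim_{n\to\infty}n^{3/2}\cdot e_n^{p,q}=c_*\,m_p\,\|S\|_{r_2}\in(0,\infty),
\end{equation}
where $S$ is an explicit functional of local times and $c_*$ is a universal constant. See Theorems \ref{Thm2} and \ref{Thm3}.

The error and cost bounds of \cite{Y22} and formula \eqref{main1} hold for a larger class of equations. Let $\mathcal V$ be the set of functions on $\R$ whose total variation on $[-u,u]$ is finite and grows at most polynomially in $u$. It suffices to assume the following.
\begin{itemize}
\item[($\mu*$)] $\mu=\mu_0+\sigma^2\beta$, where $\mu_0$ satisfies ($\mu$1), $\beta\in\mathcal V$ is integrable and $(1+|\mu_0|+|\sigma|)\beta$ is bounded.
\item[($\sigma*$)] $\sigma$ is Lipschitz continuous and has a right derivative $\sigma'\in\mathcal V$.
\end{itemize}
For $\sigma=1$ this admits every $\mu$ of bounded variation: take $\mu_0(x)=\int_x^{x+1}\mu$. For instance, \eqref{main1} gives $e_n^{p,q}=o(1/n)$ if $\sigma=1$ and $\mu$ is the Cantor function.

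For smooth coefficients and $q\in\{1,\infty\}$, formula \eqref{main1} is due to M\"uller-Gronbach \cite[Theorem 1]{MG04}. From that paper we take the reduction to a weighted integral of $W$ by means of a truncated Wagner--Platen scheme, and the two-stage sampling rule. Removing irregularities of the drift by a change of variables goes back to \cite{Zv74} and, in the present context, to \cite{LS16}. Small steps near the discontinuities were used in \cite{NSS19,Y22}. Our step size is instead derived from the variation of the derivative of the transformed diffusion coefficient. This keeps the local errors uniformly bounded, so that differentiability almost everywhere suffices to identify the leading error term. The proof of \eqref{main2} rests on an optimal sampling problem for the occupation time of a Brownian bridge.

As in \cite{Y22}, cost means the number of evaluations of $W$. Our optimal methods return to earlier time intervals, and they use a transformation of the SDE, so we do not address the conjecture in \cite{Y22} on the untransformed scheme. The constant $c_*$ is defined by a variational problem, and we do not know its numerical value.

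Section \ref{Not} fixes notation. Section \ref{Lip} presents the scheme for Lipschitz continuous coefficients and its error expansion, Theorem \ref{Thm1}. Section \ref{Main} contains the transformation and the main results. The three theorems are proved in Sections \ref{P1}, \ref{P2} and \ref{P3}.

\section{Notation}\label{Not}

We write $\|\cdot\|_p$ for the $L_p(\PP)$-norm, also if $p<1$. For a function $f$ of locally bounded variation, $df$ is its distributional derivative and $d^sf$ is the singular part of $df$. By $f'$ we denote the right derivative where it exists and is finite, and we put $f'=0$ elsewhere. We put $\Gamma_{\mu,\sigma}=0$ on $\{\sigma=0\}$, which changes this function only on a Lebesgue null set. The letter $c$ denotes positive constants that may depend on the equation and on the order of the moments considered.

An \emph{adaptive method} evaluates $W$ successively at sites in $[0,1]$. Each site, the decision to stop and the output are measurable functions of the values observed so far, and the number of evaluations is finite almost surely. Given the observations, the pieces of $W$ between neighbouring sites are independent Brownian bridges. This standard fact follows by induction on the number of evaluations, cf.\ \cite{HHMG19,MG04}.

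\section{An adaptive Wagner--Platen type scheme for SDEs with Lipschitz continuous coefficients}\label{Lip}

Let $a\colon\R\to\R$ be Lipschitz continuous, let $b$ satisfy ($\sigma*$), and let $Z$ solve
\begin{equation}\label{sdeZ}
dZ_t=a(Z_t)\,dt+b(Z_t)\,dW_t,\qquad Z_0=z_0\in\R.
\end{equation}
Fix $m\in\N$ and a probability measure $\nu$ with $|db'|(dy)\le c(1+|y|)^m\nu(dy)$. For $\eta>0$ and $\delta\in(0,1]$ put
\begin{gather*}
d_\eta(x)=\inf\{u>0\colon u\cdot\nu([x-u,x+u])\ge\eta\},\\
\rho^\delta(x)=\inf_{j\in\N_0}2^{-j}d_{8^j\delta}(x),\qquad
h^\delta(x)=\min\Bigl(\delta,\frac{(1+x^2)\rho^\delta(x)^2}{b(x)^2}\Bigr),
\end{gather*}
where $1/0=\infty$. In the next formulas $h>0$, and $a,b,b'$ without argument are evaluated at $x$. Define
\begin{gather*}
Q^x_s=x+as+bW_s+\tfrac12bb'(W_s^2-s),\\
a_1=\frac{a(x+b\sqrt h)-a}{\sqrt h},\qquad b_2=\frac{b(x+b\sqrt h)-2b+b(x-b\sqrt h)}{h},\\
\gamma(x,h)=a_1-ab'-\tfrac12b_2
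\end{gather*}
and
\begin{align*}
\Phi(x,h,w)=x&+\int_0^h\EE[a(Q^x_s)]\,ds+bw+\tfrac12bb'(w^2-h)\\
&+\tfrac12(a_1+ab'+\tfrac12b_2)hw+\tfrac16(b\,b'^2+b_2)(w^3-3hw).
\end{align*}
The scheme starts from $\tau_0=0$ and $z_0$ and is given by
\[
h_i=\min(h^\delta(z_i),1-\tau_i),\quad \tau_{i+1}=\tau_i+h_i,\quad z_{i+1}=\Phi(z_i,h_i,\Delta_iW),
\]
where $\Delta_iW=W_{\tau_{i+1}}-W_{\tau_i}$. It stops at the index $N=N^\delta$ with $\tau_N=1$. On $[\tau_i,\tau_{i+1})$ let $\bar z_t=z_i$, and let $\widehat Z^\delta_t$ be $Q^{z_i}_{t-\tau_i}$, formed with $W_{\tau_i+\cdot}-W_{\tau_i}$ in place of $W$. Put $\widehat Z^\delta_1=z_N$.

For bounded progressively measurable processes $u,v$ let
\[
\mathcal E(u,v)_t=\exp\Bigl(\int_0^t(u_s-\tfrac12v_s^2)\,ds+\int_0^tv_s\,dW_s\Bigr),
\]
and put
\begin{equation}\label{M}
M=\mathcal E(a'(Z),b'(Z)),\qquad \widehat M=\mathcal E\Bigl(\frac{a(\bar z+\sqrt\delta)-a(\bar z)}{\sqrt\delta},\,b'(\bar z)\Bigr).
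\end{equation}
Let $\Psi\colon\R\to\R$ be Lipschitz continuous, and continuously differentiable outside a finite set. Define
\begin{gather*}
Y_t=\Psi'(Z_1)\frac{M_1}{M_t}\,\Gamma_{a,b}(Z_t),\qquad y_i=\Psi'(z_N)\frac{\widehat M_1}{\widehat M_{\tau_i}}\,\gamma(z_i,h_i),\\
I_i=\int_{\tau_i}^{\tau_{i+1}}\bigl(W_t-\tfrac12(W_{\tau_i}+W_{\tau_{i+1}})\bigr)dt.
\end{gather*}
The weights $y_i$ depend only on the observed values $W_{\tau_1},\dots,W_{\tau_N}$.

\begin{theorem}\label{Thm1}
Suppose that $Z$ is not deterministic on $[0,1]$, and let $p\in[1,\infty)$. Then for all $\delta\in(0,1]$,
\begin{equation}\label{rate}
\bigl\|\sup_{t\le1}|Z_t-\widehat Z^\delta_t|\bigr\|_p\le c\,\delta,\qquad \|N^\delta\|_p\le c\,\delta^{-1}.
\end{equation}
Moreover, the quantities
\begin{gather}
\delta^{-1}\Bigl\|\Psi(Z_1)-\Psi(z_N)-\sum_{i<N}y_iI_i\Bigr\|_p,\label{lin}\\
\Bigl\|\Bigl(\sum_{i<N}|y_i|^{2/3}h_i\Bigr)^{3/2}-\Bigl(\int_0^1|Y_t|^{2/3}dt\Bigr)^{3/2}\Bigr\|_p\label{wconv}
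\end{gather}
are bounded for $\delta\in(0,1]$ and tend to zero as $\delta\to0$, and $\int_0^1|Y_t|\,dt\in L_p$.
\end{theorem}

\section{Minimal errors for SDEs with discontinuous drift coefficient}\label{Main}

Assume ($\mu*$) and ($\sigma*$). Let $L^x_t$ denote the semimartingale local time of $X$ and put
\[
D_t=\Pi_t\exp\Bigl(\int_t^1(\mu'-\tfrac12\sigma'^2)(X_s)\,ds+\int_t^1\sigma'(X_s)\,dW_s+\int_{\{\sigma\ne0\}}\frac{L_1^x-L_t^x}{\sigma^2(x)}\,d^s\mu(x)\Bigr).
\]
Here $\Pi_t$ is a product with one factor for each $\xi_i$ with $\sigma(\xi_i)=0$ that $X$ reaches for the first time during $(t,1]$. The factor is $0$ if $X$ then stays at $\xi_i$. Otherwise it is $\mu(\xi_i+)/\mu(\xi_i-)$ if $\xi_i>x_0$, and the reciprocal of this if $\xi_i<x_0$. Under ($\sigma$0) we have $\Pi=1$.

\begin{lemma}\label{trans}
Assume ($\mu*$) and ($\sigma*$). There exist $a,b,z_0,\Psi$ as in Section \ref{Lip} such that, almost surely, $X=\Psi(Z)$ and $Y_t=D_t\,\Gamma_{\mu,\sigma}(X_t)$ for almost every $t\in[0,1]$.
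\end{lemma}

\begin{theorem}\label{Thm2}
Assume ($\mu*$) and ($\sigma*$). Let $p\in[1,\infty)$ and $q\in[1,\infty]$. Then for all $\delta\in(0,1]$,
\begin{equation}\label{rateX}
\bigl\|\sup_{t\le1}|X_t-\Psi(\widehat Z^\delta_t)|\bigr\|_p\le c\,\delta,\qquad\|N^\delta\|_p\le c\,\delta^{-1}.
\end{equation}
Moreover, with $R$ as in \eqref{main1},
\[
\lim_{n\to\infty}n\cdot e_n^{p,q}=\frac{m_p}{\sqrt{12}}\,\|R\|_{r_1}<\infty.
\]
\end{theorem}

We now describe what happens when this limit vanishes. If $\sigma(x_0)\ne0$, let $\Lambda\colon\R\to\R$ solve $\Lambda'=\sigma\circ\Lambda$ with $\Lambda(0)=x_0$, and put
\[
f=(\mu/\sigma-\sigma'/2)\circ\Lambda.
\]
We call \eqref{sde} \emph{exceptional} if $\sigma(x_0)\neq0$ and $f$ is a step function with finitely many steps. In this case we will see that $X=\Lambda(U)$, where
\begin{equation}\label{sdeU}
dU_t=f(U_t)\,dt+dW_t,\qquad U_0=0.
\end{equation}
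Let $\zeta_j$ be the points with $\alpha_j=f(\zeta_j+)-f(\zeta_j-)\ne0$, let $\mathcal L^j$ be the local time of $U$ at $\zeta_j$, and put
\[
H_t=\sigma(X_1)\exp\Bigl(\sum_j\alpha_j(\mathcal L^j_1-\mathcal L^j_t)\Bigr),\qquad S=\Bigl(\sum_j\int_0^1|\alpha_jH_t|^{1/2}\,d\mathcal L^j_t\Bigr)^2.
\]

To define $c_*$, let $O$ be the time spent in $(0,\infty)$ by a Brownian bridge from $x$ to $y$ of duration $h$. For $\eta\ge0$ put
\begin{equation}\label{value}
v(\eta,x,y,h)=\inf\EE\bigl[\eta^2\Var(O\mid\text{observations})+N\bigr].
\end{equation}
The infimum is over all adaptive methods of observing the bridge, and $N\ge0$ is the number of evaluations. Finally let
\[
\varphi(T)=\int_\R\EE[v(1,x,x+W_T,T)]\,dx,\qquad\kappa=\sup_{T>0}\frac{\varphi(T)}T,\qquad c_*=\frac{3\sqrt3}{16}\,\kappa^2.
\]

\begin{theorem}\label{Thm3}
We have $0<c_*<\infty$. Assume ($\mu$1), ($\sigma$1) and ($\sigma$2), and let $p\in[1,\infty)$ and $q\in[1,\infty]$.
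\begin{itemize}
\item[(i)] If \eqref{sde} is not exceptional, then the limit in Theorem \ref{Thm2} is positive.
\item[(ii)] If \eqref{sde} is exceptional and $f$ has a jump, then
\[
\lim_{n\to\infty}n^{3/2}\cdot e_n^{p,q}=c_*\,m_p\,\|S\|_{r_2}\in(0,\infty).
\]
\item[(iii)] If \eqref{sde} is exceptional and $f$ has no jump, then $X_1=\Lambda(f(0+)+W_1)$ and $e_n^{p,q}=0$ for all $n\ge1$.
\end{itemize}
\end{theorem}

For example, let $\sigma=1$. The drift $\mu(x)=-x-\operatorname{sgn}(x)$ falls under (i), with $|D_t\Gamma_{\mu,\sigma}(X_t)|=\exp(t-1-2(L^0_1-L^0_t))$. The drift $\mu(x)=-\operatorname{sgn}(x)$ falls under (ii), with $S=2(1-e^{-L_1^0})^2$.

\section{Proof of Theorem \ref{Thm1}}\label{P1}

Sections \ref{grids} and \ref{prop} collect tools that are used again in Section \ref{P3}. We then study the step size and a single step, and finally sum the local errors.

\subsection{Sums over random grids}\label{grids}
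Let $(\F_t)$ be the augmented filtration of $W$. A \emph{forward grid} consists of stopping times $0=\tau_0<\dots<\tau_N=1$ such that $N$ is bounded and $h_i=\tau_{i+1}-\tau_i$ is $\F_{\tau_i}$-measurable. We write $\EE_i$, $\PP_i$ and $\|\cdot\|_{p,i}$ for expectations, probabilities and norms conditional on $\F_{\tau_i}$. Sums run over $i<N$.

Let $p\ge2$ and let $\chi_i$ be $\F_{\tau_{i+1}}$-measurable. The Burkholder--Rosenthal inequality \cite[Theorem 21.1]{Bu73} implies
\begin{equation}\label{BR}
\Bigl\|\max_l\Bigl|\sum_{i<l}\chi_i\Bigr|\Bigr\|_p\le c\,\Bigl\|\sum|\EE_i\chi_i|+\Bigl(\sum\|\chi_i\|_{p,i}^2\Bigr)^{1/2}\Bigr\|_p.
\end{equation}
We say that $\chi_i$ has \emph{$p$-size} $s_i$ if $|\EE_i\chi_i|\le h_is_i$ and $\|\chi_i\|_{p,i}\le\sqrt{h_i}\,s_i$. Since $\sum h_i=1$, in this case
\begin{equation}\label{size}
\Bigl\|\max_l\Bigl|\sum_{i<l}\chi_i\Bigr|\Bigr\|_p^p\le c\,\EE\sum h_is_i^p.
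\end{equation}

\begin{lemma}\label{count}
Let $z_i$ be $\F_{\tau_i}$-measurable, with $z_0$ constant. Suppose that $z_{i+1}-z_i$ has $p$-size $c(1+|z_i|)$ for every $p\ge2$. Then for every $p$ and every $1$-Lipschitz function $\rho\colon\R\to(0,\infty)$,
\[
\|\max_i|z_i|\|_p\le c,\qquad\Bigl\|\sum\PP_i\bigl(|z_{i+1}-z_i|\ge\rho(z_i)\bigr)\Bigr\|_p\le c\int_\R\rho^{-2},
\]
where $c$ depends neither on the grid nor on $\rho$.
\end{lemma}

\begin{proof}
The function $u(t)=\EE\max_{\tau_i\le t}|z_i|^p$ is finite because $N$ is bounded. Applying \eqref{size} to $(z_{i+1}-z_i)1_{\{\tau_{i+1}\le t\}}$ gives $u(t)\le c+c\int_0^tu$, and Gronwall's inequality yields the first bound.

Let $A=\int\rho^{-2}<\infty$ and $F(x)=\int_0^x\int_0^y\rho(u)^{-2}\,du\,dy$. Then $F$ is convex, $|F'|\le A$, and $F''\ge(2\rho(x))^{-2}$ on $[x-\rho(x),x+\rho(x)]$. Hence
\[
\pi_i:=\EE_i\bigl[F(z_{i+1})-F(z_i)-F'(z_i)(z_{i+1}-z_i)\bigr]\ge\tfrac18\PP_i\bigl(|z_{i+1}-z_i|\ge\rho(z_i)\bigr).
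\]
The variable $\chi_i=F(z_{i+1})-F(z_i)-\pi_i$ has $p$-size $cA(1+|z_i|)$, and $\sum\pi_i=F(z_N)-F(z_0)-\sum\chi_i$. Now use \eqref{size}.
\end{proof}

\subsection{Propagation of errors}\label{prop}
We first note that
\begin{equation}\label{ac}
\begin{gathered}
Z_1\text{ has a Lebesgue density, and for every Lebesgue null set }A\\
\text{we have }\PP(Z_t\in A)=0\text{ for almost every }t\in[0,1].
\end{gathered}
\end{equation}
Indeed, let $t_0=\inf\{t\colon\int_0^tb^2(Z_s)\,ds>0\}$. By a theorem of Bouleau and Hirsch for SDEs with Lipschitz continuous coefficients, the law of $Z_t$ on $\{t>t_0\}$ is absolutely continuous, see \cite{BH86} or \cite[Theorem 2.3.1]{Nu06}. Up to time $t_0$ the process $Z$ solves $\dot z=a(z)$. So $t_0$ is deterministic, and $t_0<1$ by assumption. If $t_0>0$ then $a(z_0)\ne0$, since otherwise $Z$ is constant, and so $\dot z$ has no zero on $[0,t_0]$. This proves \eqref{ac}.

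Consider any forward grid and $\F_{\tau_i}$-measurable $z_i$ with $z_0=Z_0$. On $[\tau_i,\tau_{i+1})$ let $\widetilde Z$ solve the equation \eqref{sdeZ} with $\widetilde Z_{\tau_i}=z_i$, and put $\ell_i=\widetilde Z_{\tau_{i+1}-}-z_{i+1}$. Let $\tilde a=(a(Z)-a(\widetilde Z))/(Z-\widetilde Z)$, with the value $a'(Z)$ where $Z=\widetilde Z$. Define $\tilde b$ in the same way and put $J=\mathcal E(\tilde a,\tilde b)$. On $[\tau_i,\tau_{i+1})$ we have $Z_t-\widetilde Z_t=(Z_{\tau_i}-z_i)J_t/J_{\tau_i}$. Therefore
\begin{equation}\label{err}
Z_{\tau_l}-z_l=J_{\tau_l}\sum_{i<l}J_{\tau_i}^{-1}\Theta_i\ell_i,\qquad\Theta_i=J_{\tau_i}/J_{\tau_{i+1}}.
\end{equation}
The coefficients of $J$, $M$ and $\widehat M$ are uniformly bounded. So the suprema of these processes and of their reciprocals have bounded moments of all orders, and
\begin{equation}\label{Theta}
\|\Theta_i-1\|_{p,i}\le c\sqrt{h_i},\qquad\Bigl\|\Theta_i-1+\int_{\tau_i}^{\tau_{i+1}}\tilde b_t\,dW_t\Bigr\|_{p,i}\le c\,h_i.
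\end{equation}

\begin{lemma}\label{flow}
Suppose that the grid and the $z_i$ depend on $\delta$, that $h_i\le\delta$, and that $\|\max_i|Z_{\tau_i}-z_i|\|_2=O(\sqrt\delta)$. Then $\|\bar z_t-Z_t\|_2=O(\sqrt\delta)$ for every $t<1$. As $\delta\to0$, both $\tilde b$ and $b'(\bar z)$ tend to $b'(Z)$ in measure on $[0,1]\times\Omega$. Both $J^{\pm1}$ and $\widehat M^{\pm1}$ tend to $M^{\pm1}$ uniformly on $[0,1]$ in every $L_p$.
\end{lemma}

\begin{proof}
The first claim holds because the oscillation of $Z$ on $[(t-\delta)^+,t]$ is $O(\sqrt\delta)$ in $L_2$. Also $\widetilde Z_t\to Z_t$ in probability. By \eqref{ac}, for almost every $(t,\omega)$ the function $a$ is differentiable and $b'$ is continuous at $Z_t(\omega)$. Hence the coefficients of $J$ and of $\widehat M$ converge in measure to those of $M$. As they are bounded, the exponents converge uniformly in every $L_p$. The moment bounds finish the proof.
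\end{proof}

\subsection{The step size}

\begin{lemma}\label{step}
The function $\rho^\delta$ is $1$-Lipschitz, $\rho^\delta\ge\delta$ and $\int_\R(\rho^\delta)^{-2}\le72/\delta$. For all $x,y\in\R$,
\begin{equation}\label{taylor}
|b(y)-b(x)-b'(x)(y-x)|\le c\,\delta\,(1+|x|+|y|)^m\bigl(1+|y-x|/\rho^\delta(x)\bigr)^3.
\end{equation}
For almost every $y$ and every $K>0$ there is $c_{y,K}>0$ such that $h^\delta(x)\ge c_{y,K}\delta$ whenever $|x-y|\le K\sqrt\delta$.
\end{lemma}

\begin{proof}
The function $d_\eta$ is $1$-Lipschitz and $d_\eta\ge\eta$, which gives the first two claims. By right continuity, $B_x=[x-d_\eta(x),x+d_\eta(x)]$ satisfies $d_\eta(x)\nu(B_x)\ge\eta$.

For $j=0,1,\dots$ in turn, choose a maximal family of intervals $B_x$ with $2^j\eta\le d_\eta(x)<2^{j+1}\eta$ that are disjoint from each other and from those chosen before. Denote the chosen centres by $x_l$. Every $B_x$ meets some $B_{x_l}$ with $d_\eta(x_l)\le2d_\eta(x)$, and then $\max(d_\eta(x_l),|x-x_l|)\le3d_\eta(x)$. Thus
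\[
\int d_\eta^{-2}\le\sum_l\int\frac{9\,dx}{\max(d_\eta(x_l),|x-x_l|)^2}=\sum_l\frac{36}{d_\eta(x_l)}\le\frac{36}\eta\sum_l\nu(B_{x_l})\le\frac{36}\eta.
\]
Hence $\int(\rho^\delta)^{-2}\le\sum_j4^j\cdot36/(8^j\delta)=72/\delta$.

Let $u=|y-x|$ and let $j\in\N_0$ be minimal with $u<2^j\rho^\delta(x)$. Then $u<d_{8^j\delta}(x)$, so $u\,\nu([x-u,x+u])\le8^j\delta\le8\delta(1+u/\rho^\delta(x))^3$. The left side of \eqref{taylor} is at most $u\,|db'|([x-u,x+u])$, and \eqref{taylor} follows.

For almost every $y$ there is $C$ with $\nu([y-u,y+u])\le Cu$ for all $u>0$. If $|x-y|\le K\sqrt\delta$ and $\eta\ge\delta$, then $\eta\le Cd_\eta(x)(d_\eta(x)+K\sqrt\eta)$. So $d_\eta(x)/\sqrt\eta$ is bounded away from zero, and hence so is $\rho^\delta(x)/\sqrt\delta$. Finally, $h^\delta\ge c\min(\delta,(\rho^\delta)^2)$ by the linear growth of $b$.
\end{proof}

In particular $h^\delta\ge c\delta^2$, so the scheme produces a forward grid.

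\subsection{The local error}
Let $Z^x$ be the solution started at $x$ and let $h\le h^\delta(x)$. Put $I=\int_0^hW_s\,ds-hW_h/2$. Since $\int_0^hs\,dW_s=hW_h/2-I$ and $\int_0^h(W_s^2-s)\,dW_s=(W_h^3-3hW_h)/3$, we have
\begin{equation}\label{local}
Z^x_h=\Phi(x,h,W_h)+\gamma(x,h)I+\Rem(x,h),
\end{equation}
where $\Rem(x,h)=\int_0^hA_s\,ds+\int_0^hB_s\,dW_s$ and
\begin{align*}
A_s&=a(Z^x_s)-\EE[a(Q^x_s)]-a_1W_s,\\
B_s&=b(Z^x_s)-b(x)-b'(x)(Q^x_s-x)-\tfrac12b_2W_s^2.
\end{align*}
Below, $w(x)$ stands for a function of the form $c(1+|x|)^c$.

\begin{lemma}\label{loc}
For $p\ge2$ and $h\le h^\delta(x)$,
\begin{gather*}
\bigl\|\sup_{s\le h}|Z^x_s-Q^x_s|\bigr\|_p+\|\Rem(x,h)\|_p\le w(x)\sqrt h\,\delta,\\
|\EE\Rem(x,h)|\le w(x)h\delta^{3/2},\qquad|\gamma(x,h)|\,h\le w(x)\delta.
\end{gather*}
For almost every $y$ and every $K>0$, as $\delta\to0$ and uniformly in $|x-y|\le K\sqrt\delta$,
\[
\sup_{h\le h^\delta(x)}\frac{\|\Rem(x,h)\|_2}{\sqrt h\,\delta}\to0,\qquad\gamma(x,h^\delta(x))\to\Gamma_{a,b}(y).
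\]
\end{lemma}

\begin{proof}
Let $s\le h$. By Lipschitz continuity, $\|Z^x_s-x-b(x)W_s\|_p\le w(x)s$ and
\[
\|Z^x_s-x\|_p\le c\bigl(|b(x)|\sqrt h+|a(x)|h\bigr)\le c(1+|x|)\rho^\delta(x).
\]
So \eqref{taylor} gives $\|b(Z^x_s)-b(x)-b'(x)(Z^x_s-x)\|_p\le w(x)\delta$ and $|b_2|h\le w(x)\delta$. The bound for $Z^x-Q^x$ now follows from
\[
Z_s^x-Q_s^x=\int_0^s\bigl(a(Z^x_u)-a(x)\bigr)du+\int_0^s\bigl(b(Z^x_u)-b(x)-b'(x)b(x)W_u\bigr)dW_u.
\]
Since $|a_1|\le c|b(x)|$, we obtain $\|A_s\|_p\le w(x)\sqrt h$, $|\EE A_s|\le w(x)\sqrt h\,\delta$ and $\|B_s\|_p\le w(x)\delta$. This gives the remaining bounds.

Let $a$ and $b'$ be differentiable at $y$, and let $y$ have the last property in Lemma \ref{step}. Write $a=P_1+\epsilon_1$ and $b=P_2+\epsilon_2$, where $P_j$ is the Taylor polynomial of degree $j$ at $y$. Then $\epsilon_j(z)/|z-y|^j$ is bounded and tends to $0$ as $z\to y$, and $\epsilon_2'(z)=o(|z-y|)$. The points $x$, $x\pm b(x)\sqrt h$, $Z^x_s$ and $Q^x_s$ differ from $y$ by $O(\sqrt\delta)$ in every $L_p$. Hence, uniformly in $x$, $h$ and $s$, the terms containing $\epsilon_1$ contribute $o(\sqrt\delta)$ to $\|A_s\|_2$, and those containing $\epsilon_2$ contribute $o(\delta)$ to $\|B_s\|_2$. The polynomials contribute
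\begin{gather*}
a'(y)\bigl(Z^x_s-\EE Q^x_s-b(x)W_s\bigr)=O(\delta),\\
P_2'(x)(Z^x_s-Q^x_s)+\tfrac12b''(y)\bigl((Z^x_s-x)^2-b(x)^2W_s^2\bigr)=O(\delta^{3/2})
\end{gather*}
in $L_2$, respectively. Thus $\|\Rem\|_2\le h\,o(\sqrt\delta)+\sqrt h\,o(\delta)=o(\sqrt h\,\delta)$. For $h=h^\delta(x)\ge c_{y,K}\delta$ the same expansions give $a_1\to a'(y)b(y)$ and $b_2\to b''(y)b(y)^2$.
\end{proof}

\subsection{Cost analysis}
Lipschitz continuity gives $|b_2|\le c|b(x)|/\sqrt h$. Therefore
\[
\|z_{i+1}-z_i-b(z_i)\Delta_iW\|_{p,i}\le c(1+|z_i|)h_i,
\]
and Lemma \ref{count} applies. Fix $\eps\in(0,1)$. At most $1/(\eps\delta)$ steps have $h_i\ge\eps\delta$. In every other step except possibly the last one, $|b(z_i)|\sqrt{h_i}=(1+z_i^2)^{1/2}\rho^\delta(z_i)$ and $h_i\le\eps\rho^\delta(z_i)$. For such a step
\[
\PP_i\bigl(|z_{i+1}-z_i|\ge\rho^\delta(z_i)\bigr)\ge\PP(|W_1|\ge2)-c\eps,
\]
which is positive for small $\eps$. Lemmas \ref{count} and \ref{step} give $\|N^\delta\|_p\le c/\delta$.

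\subsection{Convergence analysis}
Put $w_i=w(z_i)$ and $\gamma_i=\gamma(z_i,h_i)$. By Lemma \ref{count}, $\max_iw_i$ is bounded in every $L_p$. By \eqref{local} and the strong Markov property, $\ell_i=\gamma_iI_i+\Rem_i$, and Lemma \ref{loc} applies conditionally on $\F_{\tau_i}$. Together with \eqref{Theta} it shows that $\gamma_iI_i$ and $\Theta_i\ell_i$ have $p$-size $w_i\delta$. So \eqref{size} and \eqref{err} give $\|\max_i|Z_{\tau_i}-z_i|\|_p\le c\delta$, and the same bound follows for $\sup|Z-\widetilde Z|$. Moreover, for $p\ge2$,
\[
\EE\sup_{t<1}|\widetilde Z_t-\widehat Z^\delta_t|^p\le\delta^p\,\EE\sum w_i^ph_i^{p/2}\le c\delta^p.
\]
This proves \eqref{rate}, and Lemma \ref{flow} applies.

Define
\[
\theta_i=\frac{\|\Rem_i\|_{2,i}}{\sqrt{h_i}\,\delta}\le w_i,\qquad\vartheta_i^2=\frac1{h_i}\,\EE_i\int_{\tau_i}^{\tau_{i+1}}(\tilde b_t-b'(z_i))^2dt\le c.
\]
Regard $\theta$, $\vartheta$, $\gamma$ and $y$ as step processes on the grid. By Lemmas \ref{flow} and \ref{loc} and by \eqref{ac}, we have $\theta\to0$, $\vartheta\to0$ and $\gamma\to\Gamma_{a,b}(Z)$ in measure on $[0,1]\times\Omega$. Since $\EE_i[I_i\Delta_iW]=0$, \eqref{Theta} gives
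\[
|\EE_i[(\Theta_i-1)I_i]|\le c\,h_i^{3/2}\bigl(h_i+\sqrt{h_i}\,\vartheta_i\bigr).
\]
Consequently
\[
\Theta_i\ell_i-\gamma_iI_i=\Rem_i+(\Theta_i-1)\Rem_i+(\Theta_i-1)\gamma_iI_i
\]
has $2$-size $c\delta(\theta_i+w_i\vartheta_i+w_i\sqrt\delta)$. Also $(J_{\tau_i}^{-1}-\widehat M_{\tau_i}^{-1})\gamma_iI_i$ has $2$-size $\delta w_i|J_{\tau_i}^{-1}-\widehat M_{\tau_i}^{-1}|$. By \eqref{size}, \eqref{err} and uniform integrability,
\[
\Bigl\|J_1^{-1}(Z_1-z_N)-\sum\widehat M_{\tau_i}^{-1}\gamma_iI_i\Bigr\|_2=o(\delta).
\]
Both terms on the left are $O(\delta)$ in every $L_p$, so their difference is $o(\delta)$ in every $L_p$. As $Z_1$ has a density, both $\Psi'(z_N)$ and the difference quotient of $\Psi$ between $Z_1$ and $z_N$ tend to $\Psi'(Z_1)$ in probability, and they are bounded. With Lemma \ref{flow} this proves the claim on \eqref{lin}.

It also follows that $y\to Y$ in measure. Since $|\gamma_i|h_i\le w_i\delta$, the cost bound shows that $\int_0^1|y_t|\,dt$ is bounded in every $L_p$. By Fatou's lemma $\int_0^1|Y_t|\,dt\in L_p$. For every $\eps>0$,
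\[
\int_0^1|y_t-Y_t|^{2/3}dt\le\eps^{2/3}+\Bigl(\int_0^11_{\{|y_t-Y_t|>\eps\}}dt\Bigr)^{1/3}\Bigl(\int_0^1|y_t-Y_t|\,dt\Bigr)^{2/3}.
\]
So the left side tends to zero in every $L_p$, which gives the claim on \eqref{wconv}.\qed

\section{Proof of Lemma \ref{trans} and Theorem \ref{Thm2}}\label{P2}

\subsection{Behaviour at the zeros of $\sigma$}\label{zeros}
For the facts on local times used below see \cite[Chapter VI]{RY}. Let $\sigma(\xi)=0$. Then $\mu(\xi\pm)=\mu_0(\xi\pm)$ and
\[
|\sigma(x)|+|\mu(x)-\mu(\xi\pm)|\le c|x-\xi|\quad\text{for }\pm(x-\xi)>0.
\]
The following statements and their mirror images hold almost surely.
\begin{itemize}
\item[(a)] $L^\xi=L^{\xi-}=0$. If $\mu(\xi)\ne0$, then $X$ spends zero time at $\xi$. If $\mu(\xi)=0$, then $X$ stays at $\xi$ after reaching it.
\item[(b)] If $\mu(\xi+)\le0$, then $X$ cannot pass from $(-\infty,\xi]$ to $(\xi,\infty)$.
\item[(c)] If $\mu(\xi-)\le0$, then $X$ cannot reach $\xi$ from $(-\infty,\xi)$.
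\end{itemize}
Indeed, the occupation time formula gives $\int L_t^x(x-\xi)^{-2}dx\le ct$, so both local times vanish. Their difference equals $2\mu(\xi)\int_0^t1_{\{X_s=\xi\}}ds$. If $\mu(\xi)=0$, then $X$ stopped at $\xi$ is a strong solution and hence equals $X$. Statement (b) follows from Tanaka's formula for $(X-\xi)^+$ and Gronwall's inequality. Statement (c) holds because $\log(\xi-X)$ has a bounded diffusion coefficient and a drift that is bounded from below.

\subsection{Proof of Lemma \ref{trans}}
If $\sigma(\xi_i)\neq0$, we make $\mu_0$ continuous at $\xi_i$ by subtracting a piecewise linear function supported near $\xi_i$, and we add this function divided by $\sigma^2$ to $\beta$. So we may assume that $\sigma(\xi_i)=0$ for all $i$.

We may also assume that $x_0$ is none of the $\xi_i$. Suppose it is one of them. Then $\mu(x_0)\ne0$ by (a), as $X$ is not constant, so $X$ spends zero time at $x_0$. Moreover $X$ remains almost surely on one fixed side of $x_0$. This follows from (b) unless $\mu(x_0-)<0<\mu(x_0+)$. In that case $X$ leaves $x_0$ at once and never returns, by (c), and Blumenthal's zero-one law applies. If, say, $X\ge x_0$, we replace $\mu_0$ on $(-\infty,x_0]$ by $\mu(x_0+)$. Then $X$ still solves the equation, and (a)--(c) remain valid at the points $\xi_i>x_0$.

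Call $\xi_i$ \emph{passable} if $\mu(\xi_i)\ne0$ and both $\mu(\xi_i\pm)(\xi_i-x_0)$ are positive. Let $\I$ be the largest open interval around $x_0$ in which all $\xi_i$ are passable, and let $T$ be the exit time of $X$ from $\I$. By (a) and (b), $X$ spends zero time at passable points and never crosses them back towards $x_0$. If $X$ reaches the right endpoint $\xi$ of $\I$, then $\mu(\xi-)>0$ by (c). Since $\xi$ is not passable, $\mu(\xi)=0$ or $\mu(\xi+)\le0$. So $X$ stays at $\xi$, by (a) or by (b) and its mirror image. The left endpoint is analogous.

Extend $\mu_0|_{\I}$ to a function $\bar\mu_0$ on $\R$ by its one-sided limits at the endpoints, and put $\bar\sigma=\sigma1_{\I}$. Choose a positive step function $g_0$ that jumps only at the $\xi_i\in\I$, such that the one-sided limits of $g_0\bar\mu_0$ agree there. Put
\begin{gather*}
g(x)=g_0(x)\exp\Bigl(-2\int_0^x\beta\Bigr),\qquad G(x)=\int_0^xg,\\
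a=(g\bar\mu_0)\circ G^{-1},\qquad b=(g\bar\sigma)\circ G^{-1},\qquad z_0=G(x_0),
\end{gather*}
where $a$ is defined by continuity at the points $G(\xi_i)$. The map $G$ is bi-Lipschitz, $a$ and $b$ are continuous, and almost everywhere
\begin{equation}\label{ab}
a'\circ G=\bar\mu_0'-2\beta\bar\mu_0,\qquad b'\circ G=\bar\sigma'-2\beta\bar\sigma.
\end{equation}
So $a$ is Lipschitz continuous and $b$ satisfies ($\sigma*$). By the It\^o--Tanaka formula and (a), $G(X)$ solves \eqref{sdeZ} up to time $T$, and hence equals $Z$ up to $T$. After $T$ the process $Z$ moves deterministically away from $G(\I)$. Thus $X=\Psi(Z)$, where $\Psi$ is $G^{-1}$ followed by the projection onto the closure of $\I$. In particular $Z$ is not deterministic on $[0,1]$, and \eqref{ac} holds.

On $\{T\le1\}$ we have $\Psi'(Z_1)=0$ almost surely, $\Pi_t=0$ for $t<T$, and $\Gamma_{\mu,\sigma}(X_t)=0$ for $t\ge T$. So both processes in the lemma vanish there.

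Now consider $\{T>1\}$. From \eqref{ab} and $\mu'=\mu_0'+2\beta\sigma\sigma'+\sigma^2\beta'$ we get $\Gamma_{a,b}\circ G=g\,\Gamma_{\mu,\sigma}$ almost everywhere on $\I$, and
\[
\log\frac{M_1}{M_t}=\int_t^1(\mu'-\sigma^2\beta'-\tfrac12\sigma'^2)(X_s)\,ds+\int_t^1\sigma'(X_s)\,dW_s-2\int_t^1\beta(X_s)\,dX_s.
\]
Null sets play no role here, by \eqref{ac}. The It\^o--Tanaka formula and the occupation time formula give
\[
2\int_{X_t}^{X_1}\beta=2\int_t^1\beta(X_s)\,dX_s+\int_t^1(\sigma^2\beta')(X_s)\,ds+\int_\R(L_1^x-L_t^x)\,d^s\beta(x).
\]
On $\{\sigma\ne0\}$ we have $d^s\beta=\sigma^{-2}d^s\mu$, and on $\{\sigma=0\}$ the local time vanishes. Finally $g_0(X_t)/g_0(X_1)=\Pi_t$ for almost every $t$. Hence, for almost every $t$,
\begin{equation}\label{Dform}
\frac{g(X_t)\,M_1}{g(X_1)\,M_t}=D_t.
\end{equation}
Since $\Psi'(Z_1)=1/g(X_1)$, the lemma follows.\qed

\subsection{A pilot method with a deterministic budget}\label{restart}
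Lemma \ref{trans} and Theorem \ref{Thm1} give \eqref{rateX} and $R\in L_p$. We turn to the limit.

Let $K\ge1$ and $n\ge K$. Run the scheme with $\delta_j=4^jK/n$ for $j=0,1,\dots$, as long as $\delta_j\le1$. Abort run $j$ if it needs more than $2^{-j-1}n/\sqrt K$ evaluations, and stop after the first completed run. Let $\widetilde X=\Psi(z_N)$, the grid and the weights $y_i$ be those of that run. If no run is completed, take $\widetilde X=x_0$ and zero weights. Put $R_n=(\sum|y_i|^{2/3}h_i)^{3/2}$.

By \eqref{rate} and Markov's inequality, run $j$ is aborted with probability at most $c_l(2^j\sqrt K)^{-l}$, for every $l$. Theorem \ref{Thm1} and the Cauchy--Schwarz inequality yield, for fixed $K$ and $n\to\infty$,
\[
n\Bigl\|X_1-\widetilde X-\sum y_iI_i\Bigr\|_p\le o(1)+cn\sum_{j\ge1}\delta_j(2^j\sqrt K)^{-3}\le o(1)+cK^{-1/2}.
\]
The event that no run is completed is covered by the first term with $\delta_j>1$. In the same way $\|R_n-R\|_p\le o(1)+cK^{-3/2}$. Letting $K=K_n\to\infty$ slowly enough, we obtain a pilot method that never uses more than $k_n=n/\sqrt{K_n}=o(n)$ evaluations and satisfies
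\begin{equation}\label{pilot}
\Bigl\|X_1-\widetilde X-\sum y_iI_i\Bigr\|_p=o(1/n),\qquad\|R_n-R\|_p\to0.
\end{equation}

Suppose that further evaluations are made adaptively. All sites together divide the $i$-th step into cells of lengths $h_{il}$. Given all observations, $\sum y_iI_i$ is Gaussian with variance
\[
V=\frac1{12}\sum_{i,l}y_i^2h_{il}^3.
\]

\subsection{The lower bound}
Let $\widehat X$ be any method with $\|N(\widehat X)\|_q\le n$, and run it after the pilot. The $p$-th absolute moment of a Gaussian variable is smallest about its mean. So \eqref{pilot} gives
\[
\|X_1-\widehat X\|_p\ge m_p\|\sqrt V\|_p-o(1/n).
\]
There are at most $N(\widehat X)+k_n$ cells with non-zero weight. H\"older's inequality, first for sums and then for expectations, gives
\[
R_n\le\sqrt{12V}\,(N(\widehat X)+k_n),\qquad\|R_n\|_{r_1}\le\sqrt{12}\,\|\sqrt V\|_p\,(n+k_n).
\]
Since $r_1\le p$, we conclude that $\liminf n\,e_n^{p,q}\ge m_p\|R\|_{r_1}/\sqrt{12}$.

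\subsection{The upper bound}
If $R_n=0$, make no further evaluations. Otherwise put $T_n=(n-k_n)R_n^{r_1/q}/\|R_n^{r_1/q}\|_q$, which is read as $n-k_n$ if $q=\infty$. Insert $\lfloor T_n|y_i|^{2/3}h_iR_n^{-2/3}\rfloor$ equidistant sites into the $i$-th step. The total number of evaluations is at most $k_n+T_n$, so its $L_q$-norm is at most $n$. The output is $\widetilde X$ plus the conditional expectation of $\sum y_iI_i$, which is given by the trapezoidal rule. On $\{R_n>0\}$,
\[
12V\le T_n^{-2}R_n^{4/3}\sum|y_i|^{2/3}h_i=R_n^2/T_n^2.
\]
As $1-r_1/q=r_1/p$, the error is at most
\[
m_p\|\sqrt V\|_p+o(1/n)\le\frac{m_p\|R_n\|_{r_1}}{\sqrt{12}\,(n-k_n)}+o(1/n).
\]
This completes the proof of Theorem \ref{Thm2}.\qed

\section{Proof of Theorem \ref{Thm3}}\label{P3}

After reducing to \eqref{sdeU}, we expand $X_1$ into a weighted sum of occupation times of independent bridges. For such a sum, the best attainable combination of variance and cost is governed by the sum of the values \eqref{value}. We evaluate this sum by a law of large numbers.

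\subsection{Reduction to additive noise}
Suppose that $R=0$ almost surely. Since $X$ is not deterministic, there are $t<1$ and a component $\I_0$ of $\{\sigma\ne0\}$ with $\PP(X_t\in\I_0)>0$. While $X$ is in a compact subset of $\I_0$, its image under a primitive of $1/\sigma$ is a Brownian motion with bounded drift. So by Girsanov's theorem, for every compact interval in $\I_0$, with positive probability $X$ stays in $\I_0$ during $[t,1]$ and $L_1^x>L_t^x$ on that interval. On this event $D>0$ on $[t,1]$. It follows that $\Gamma_{\mu,\sigma}=0$ almost everywhere on $\I_0$.

The function $\mu/\sigma-\sigma'/2$ is locally Lipschitz on $\I_0\setminus\{\xi_1,\dots,\xi_k\}$ and has derivative $\Gamma_{\mu,\sigma}/\sigma^2$. So it is a step function on $\I_0$. In particular $|\mu|\le c|\sigma|$ on $\I_0$. By (b) and (c) of Section \ref{zeros}, $X$ can then neither enter nor leave $\I_0$. Thus $x_0\in\I_0=\Lambda(\R)$ and \eqref{sde} is exceptional. This proves (i).

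For every exceptional equation, the same use of (c) shows that $X$ stays in $\Lambda(\R)$. The It\^o--Tanaka formula gives \eqref{sdeU} for $U=\Lambda^{-1}(X)$, and (iii) follows. From now on $f$ has a jump, and we take it right continuous. By Girsanov's theorem $\PP(S>0)>0$ and $S$ has moments of all orders.

\subsection{The value function}
Brownian scaling gives
\begin{equation}\label{scale}
v(\eta,x,y,h)=v(\eta h,x/\sqrt h,y/\sqrt h,1).
\end{equation}

\begin{lemma}\label{val}
\begin{itemize}
\item[(i)] The function $v$ is continuous, nondecreasing in $\eta$, positive for $\eta>0$, and at most $\eta^2h^2e^{-2(xy)^+/h}$.
\item[(ii)] There are methods, depending measurably on $(\eta,x,y,h)$, that attain \eqref{value} up to $1$ and use at most $c(1+\eta h)^4$ evaluations.
\item[(iii)] Consider finitely many independent bridges with parameters $(x_k,x_k',h_k)$ and occupation times $O_k$, and numbers $\eta_k$ with $|\eta_k|h_k\le\bar\eta$. Put $\Xi=\sum_kv(|\eta_k|,x_k,x_k',h_k)$. Let an adaptive method make $N$ evaluations of these bridges in total, and let $V$ be the resulting conditional variance of $\sum_k\eta_kO_k$. Then for $t>0$,
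\[
\EE[V+N]\ge\Xi,\qquad\PP(V+N\le\Xi-t)\le(1+\bar\eta^2)^2\,\Xi/t^2.
\]
\item[(iv)] $\lim_{T\to\infty}\varphi(T)/T=\kappa\in(0,\infty]$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (ii) we may take $h=1$. Monotonicity is clear. We have $\min(1,\eta^2\Var O)\le v\le\eta^2\Var O$. Moreover $\Var O$ is positive and at most the probability $e^{-2(xy)^+}$ that the bridge hits zero.

Write the bridge as a linear function plus a bridge from $0$ to $0$, and let methods observe the latter. Then $O\in[0,1]$ depends continuously on $(x,y)$ in $L_2$. So the expectations in \eqref{value} are locally equicontinuous in $(\eta,x,y)$ over all methods with $\EE N<\infty$. Hence $v$ is continuous, and for each $\eps>0$ we can choose $\eps$-optimal methods that are constant on the sets of a countable Borel partition of the parameter space. A $\frac12$-optimal method has $\EE N\le\eta^2+1$. Stopping it after $l$ evaluations increases the expectation by at most $\eta^2(\eta^2+1)/l$. This gives (ii).

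For (iii), consider evaluating a bridge at one site and then using $\eps$-optimal methods on the two resulting bridges, which are conditionally independent. As $\eps\to0$, this shows that the value of a bridge is at most $1$ plus the expected sum of the values of its two parts. Let $\Xi_l$ be $l\wedge N$ plus the sum of the values of all bridges present after $l\wedge N$ evaluations. Then $(\Xi_l)$ is a submartingale with increments bounded by $1+\bar\eta^2$. Moreover $\Xi_0=\Xi$ and $\Xi_N\le V+N$. If $\EE N<\infty$, optional stopping gives the first inequality, which is trivial otherwise. If $V+N\le\Xi-t$, then $N\le\Xi$, so the martingale part falls by at least $t$ within $\lfloor\Xi\rfloor$ steps. Kolmogorov's maximal inequality gives the second inequality.

For (iv), take a bridge of duration $T+T'$ and reveal its value $\mathsf z$ at time $T$ free of charge. This does not increase the expected conditional variance. Applying (iii) given $\mathsf z$, we get
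\[
v(1,x,y,T+T')\ge\EE\bigl[v(1,x,\mathsf z,T)+v(1,\mathsf z,y,T')\bigr].
\]
By translation invariance of Lebesgue measure, $\varphi(T+T')\ge\varphi(T)+\varphi(T')$. Since $\varphi>0$, Fekete's lemma applies.
\end{proof}

\subsection{A pilot scheme}\label{pilot2}
Let $\delta$ be small with $1/\delta\in\N$, and let $B\ge1$. Constants $c$ do not depend on $B$. Let $d(x)$ be the distance from $x$ to the set of the $\zeta_j$, let $\zeta_{j(x)}$ be the smallest nearest point, and put
\[
\rho(x)=\delta\max\bigl(1,d(x)/(B\delta)\bigr)^{3/4},\qquad f_x=f(\zeta_{j(x)}-)+\alpha_{j(x)}1_{[\zeta_{j(x)},\infty)}.
\]
The function $\rho$ is $1$-Lipschitz and $\int\rho^{-2}\le cB/\delta$. Starting from $\tau_0=u_0=0$, define
\begin{gather*}
h_i=\min\bigl(\delta,\ \delta^2\lfloor\rho(u_i)^2/\delta^2\rfloor,\ 1-\tau_i\bigr),\qquad\tau_{i+1}=\tau_i+h_i,\\
\widehat U_t=u_i+f(u_i)(t-\tau_i)+W_t-W_{\tau_i},\quad t\in[\tau_i,\tau_{i+1}),\\
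A_i=\int_{\tau_i}^{\tau_{i+1}}f_{u_i}(\widehat U_t)\,dt,\qquad\bar A_i=\EE[A_i\mid\F_{\tau_i},\Delta_iW],\\
u_{i+1}=u_i+\bar A_i+\Delta_iW,\qquad\chi_i=A_i-\bar A_i.
\end{gather*}
All $\tau_i$ are multiples of $\delta^2$, and the $u_i$ depend only on the observed values. Every step but the last has $h_i=\delta$ or $h_i\ge\rho(u_i)^2/2$. In the second case $\PP_i(|u_{i+1}-u_i|\ge\rho(u_i))\ge c$. By Lemma \ref{count} the number $N$ of steps satisfies
\begin{equation}\label{cost2}
\|N\|_p\le cB/\delta.
\end{equation}

On the $i$-th step let $\widetilde U$ solve the equation \eqref{sdeU} starting from $u_i$. Let $\Omega_i$ be the event that $\widetilde U$ or $\widehat U$ meets some $\zeta_j$ during this step, and write $d=d(u_i)$. Then
\begin{equation}\label{hit}
h_i\le\delta^2(1+d/\delta)^{3/2},\qquad\PP_i(\Omega_i)\le c\exp\bigl(-\tfrac18\sqrt{d/\delta}\bigr).
\end{equation}
Indeed, for $d\ge\delta$ we have $h_i\le\min(\delta,\delta^{1/2}d^{3/2})\le\delta^{2/3}d$. So for small $\delta$ the event $\Omega_i$ forces $W$ to move by at least $d/2$.

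Outside $\Omega_i$ we have $\widetilde U=\widehat U$ and $A_i=f(u_i)h_i$. Hence $\|\chi_i\|_{p,i}\le ch_i\PP_i(\Omega_i)^{1/p}$. Next,
\[
\widetilde U_{\tau_{i+1}-}-u_{i+1}-\chi_i=\int_{\tau_i}^{\tau_{i+1}}\bigl(f(\widetilde U_t)-f_{u_i}(\widehat U_t)\bigr)dt.
\]
The integrand vanishes unless $u_i+W_t-W_{\tau_i}$ is within $ch_i$ of some $\zeta_j$, or $\widehat U$ has moved by half the minimal distance between the $\zeta_j$. The time spent in the first situation has conditional $L_p$-norm at most $ch_i^{3/2}$, by the moment bounds for Brownian local time. The second situation has probability $O(h_i^l)$ for every $l$. So the integral has conditional $L_p$-norm at most $ch_i^{3/2}\PP_i(\Omega_i)^{1/(2p)}$.

Apply the transformation of Lemma \ref{trans} to \eqref{sdeU}. Here $\I=\R$ and $g_0=1$, so $g$ is Lipschitz continuous and $Z=G(U)$. Use Section \ref{prop} with $z_i=G(u_i)$, so that $\ell_i=G(\widetilde U_{\tau_{i+1}-})-G(u_{i+1})$. The preceding bounds, \eqref{Theta} and \eqref{hit} give
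\begin{equation}\label{chi}
\|\chi_i\|_{p,i}\le c\delta^2(1+d(u_i)/\delta)^{-5},\qquad\|\Theta_i\ell_i-g(u_i)\chi_i\|_{p,i}\le c\delta^3.
\end{equation}
Since $\EE_i\chi_i=0$, it follows from \eqref{BR}, \eqref{err} and \eqref{cost2} that $\max_i|Z_{\tau_i}-z_i|$ and $\sup|U-\widetilde U|$ have $L_p$-norm at most $cB\delta^{3/2}$. Also $|\widetilde U-\widehat U|\le ch_i1_{\Omega_i}$ on the $i$-th step, and $\EE\sum h_i^21_{\Omega_i}\le cB\delta^3$. Finally, $|\Lambda'(u)|\le ce^{c|u|}$ and $|U_1|,|u_N|\le|W_1|+c$. Altogether,
\begin{equation}\label{err2}
\bigl\|\sup_{t<1}|U_t-\widehat U_t|\bigr\|_2+\|X_1-\Lambda(u_N)\|_p\le cB\delta^{3/2}.
\end{equation}

With $\widehat M$ from \eqref{M}, we now use the weights
\[
y_i=\Lambda'(u_N)\,\frac{g(u_i)\,\widehat M_1}{g(u_N)\,\widehat M_{\tau_i}}.
\]
Fix $B$ and let $\delta\to0$. By \eqref{BR} and \eqref{chi}, replacing $\Theta_i\ell_i$ by $g(u_i)\chi_i$ in \eqref{err} causes an error $O(\delta^2)$. By \eqref{BR} and Lemma \ref{flow}, then replacing $J$ by $\widehat M$ causes an error $o(\delta^{3/2})$. Using also \eqref{Dform} for the equation \eqref{sdeU}, we obtain that, in probability,
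\begin{equation}\label{lin2}
\delta^{-3/2}\Bigl(X_1-\Lambda(u_N)-\sum y_i\chi_i\Bigr)\to0,\qquad\max_i|y_i-H_{\tau_i}|\to0.
\end{equation}

We will also need methods $\overline X_n$ that never use more than $n$ evaluations and satisfy
\begin{equation}\label{safe}
\|X_1-\overline X_n\|_p\le c\,n^{-3/2}\quad\text{for every }p.
\end{equation}
They are obtained as in Section \ref{restart}. Take $B=1$ and $\delta_j=4^j\delta_0$, where $\delta_0\in[1/n,2/n)$ is a power of $1/2$, and allow $2^{-j-1}n$ evaluations in run $j$. By \eqref{cost2} and \eqref{err2} the error is at most $c\sum_{j\ge0}\delta_j^{3/2}2^{-4j}$.

\subsection{A law of large numbers}
Let $K\ge1$, $B=\sqrt K$ and $\delta=1/\lceil n/K\rceil$. Call the intervals $[k\delta^2,(k+1)\delta^2)\subset[0,1)$ \emph{blocks}. Suppose that block $k$ lies in the $i$-th step, and let $j=j(u_i)$. Given the values of $W$ at all multiples of $\delta^2$, the process $\widehat U-\zeta_j$ on this block is a Brownian bridge, and the bridges of different blocks are independent. Denote its endpoints by $x_k,x_k'$ and its occupation time by $O_k$, and put $\omega_k=y_i\alpha_j$. Then $\sum y_i\chi_i-\sum_k\omega_kO_k$ is determined by the given values of $W$. For $\lambda>0$ put
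\[
\Xi_n(\lambda)=\frac1n\sum_kv\bigl(\lambda^2n^2|\omega_k|,x_k,x_k',\delta^2\bigr).
\]
By \eqref{scale}, the function $\psi(\eta)=\int\EE[v(\eta,x,x+W_1,1)]\,dx$ equals $\varphi(\eta)/\sqrt\eta$. We claim that for fixed $K$, in probability as $n\to\infty$,
\begin{equation}\label{LLN}
\Xi_n(\lambda)\to\frac1K\sum_j\int_0^1\psi\bigl(\lambda^2K^2|\alpha_jH_t|\bigr)\,d\mathcal L_t^j.
\end{equation}

We use the following case of Jacod's theorem \cite[Theorem 1.1]{Ja98}. If $F\colon\R^2\to\R$ is continuous with $|F(x,y)|\le ce^{-|x|+2|y-x|}$, then for every $t\in[0,1]$, in probability as $\delta\to0$,
\begin{equation}\label{jacod}
\delta\sum_{k\delta^2<t}F\Bigl(\frac{U_{k\delta^2}-\zeta_j}\delta,\frac{U_{(k+1)\delta^2}-\zeta_j}\delta\Bigr)\to\mathcal L^j_t\int_\R\EE[F(x,x+W_1)]\,dx.
\end{equation}
The theorem gives this for Brownian motion, and it carries over to $U$ by Girsanov's theorem.

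For $\eta,\eps>0$ let $F^\pm_{\eta,\eps}(x,y)$ be the maximum and the minimum of $v(\eta,\cdot,\cdot,1)$ on the closed $\eps$-ball around $(x,y)$. These functions are admissible in \eqref{jacod} by Lemma \ref{val}(i). Blocks attached to another jump point contribute negligibly to \eqref{jacod}, because with probability tending to one $U$ keeps a fixed distance from $\zeta_j$ on all of them.

Divide $[0,1]$ into finitely many intervals. On each of them enclose $\lambda^2K^2|\alpha_jH_t|$ strictly between two random rationals $\eta_-$ and $\eta_+$. Recall that $n\delta\to K$. By \eqref{scale}, \eqref{err2}, \eqref{lin2} and monotonicity in $\eta$, with probability tending to one all summands of $\Xi_n(\lambda)$ that belong to this interval and to $\zeta_j$ lie between the corresponding values of $F^-_{\eta_-,\eps}$ and $F^+_{\eta_+,\eps}$. Since $\eta_\pm$ take countably many values, \eqref{jacod} applies. Now let $\eps\to0$, refine the partition and tighten $\eta_\pm$. The continuity of $v$ and $H$ and dominated convergence give \eqref{LLN}.

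By Lemma \ref{val}(iv), the right side of \eqref{LLN} tends to $\kappa\lambda\sqrt S$ as $K\to\infty$, where $\infty\cdot0=0$. From now on let $K=K_n\le\log n$ tend to infinity so slowly that, in probability and for all rational $\lambda>0$,
\begin{equation}\label{diag}
\begin{gathered}
n^{3/2}\Bigl(X_1-\Lambda(u_N)-\sum y_i\chi_i\Bigr)\to0,\qquad\max_i|y_i-H_{\tau_i}|\to0,\\
\Xi_n(\lambda)\to\kappa\lambda\sqrt S.
\end{gathered}
\end{equation}
Then $n^2\delta^2\max_k|\omega_k|=O_\PP(\log^2n)$. By \eqref{cost2} the pilot uses $o(n)$ evaluations on average.

\subsection{The lower bound}
Let $\widehat X_n$ be arbitrary adaptive methods. Let $\mathcal G_n$ be generated by the observations of $\widehat X_n$ and the values of $W$ at all multiples of $\delta^2$. Put
\[
V_n=n^3\Var\Bigl(\sum y_i\chi_i\Bigm|\mathcal G_n\Bigr),\qquad N_n=N(\widehat X_n)/n.
\]
Apply Lemma \ref{val}(iii) conditionally on the values at the multiples of $\delta^2$, with $\eta_k=\lambda^2n^2\omega_k$ and $t=\eps n(1+\Xi_n(\lambda))$. This shows that for all $\lambda,\eps>0$,
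\begin{equation}\label{tradeoff}
\PP\bigl(\lambda^4V_n+N_n\ge(1-\eps)\Xi_n(\lambda)-\eps\bigr)\to1.
\end{equation}

Given $\mathcal G_n$, the variables $n^{3/2}\omega_kO_k$ are independent and bounded by $n^{3/2}\delta^2\max|\omega_k|=o_\PP(1)$. By the mean central limit theorem \cite{Go10}, the Wasserstein-1 distance between a sum of independent centred variables $\mathsf X_k$ and the centred normal law with the same variance is at most $\sum\EE|\mathsf X_k|^3/\sum\EE\mathsf X_k^2$. Hence the conditional law of the conditionally centred sum $n^{3/2}\sum y_i\chi_i$ is within distance $o_\PP(1)$ of the centred normal law with variance $V_n$. Let $\mathcal N$ be a standard normal variable independent of everything else. Shifting a centred normal variable makes its modulus stochastically larger. With \eqref{diag} we get, for every $C>0$,
\begin{equation}\label{trunc}
\EE\bigl[|n^{3/2}(X_1-\widehat X_n)|^p\wedge C\bigr]\ge\EE\bigl[|\sqrt{V_n}\,\mathcal N|^p\wedge C\bigr]-o(1).
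\end{equation}

Now let $\|N_n\|_q\le1$, and suppose that $n^{3/2}\|X_1-\widehat X_n\|_p$ has a finite limit $e$ along a subsequence. Along a further subsequence, $(V_n,N_n,S)$ converges in law on $[0,\infty]^3$ to some $(V_\infty,N_\infty,S)$. Then $\|N_\infty\|_q\le1$, and $m_p\|\sqrt{V_\infty}\|_p\le e$ by \eqref{trunc}. By \eqref{diag} and \eqref{tradeoff}, almost surely
\[
\kappa\sqrt S\le\inf_{\lambda>0}\bigl(\lambda^3V_\infty+N_\infty/\lambda\bigr)=4\bigl(V_\infty N_\infty^3/27\bigr)^{1/4}.
\]
This means $c_*S\le\sqrt{V_\infty}\,N_\infty^{3/2}$. By H\"older's inequality,
\[
c_*m_p\|S\|_{r_2}\le m_p\|\sqrt{V_\infty}\|_p\,\|N_\infty\|_q^{3/2}\le e.
\]
This is the lower bound in (ii). Applied to the methods in \eqref{safe}, it also shows that $c_*<\infty$.

\subsection{The upper bound}
Let $\eps\in(0,1)$. Put $T=S^{r_2/q}/\|S^{r_2/q}\|_q$, which is read as $1$ if $q=\infty$. Choose a function $\lambda$ of $S$ with positive rational values such that
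\[
(1-\eps)T\le\tfrac34\kappa\lambda\sqrt S\le T\quad\text{on }\{S>0\}.
\]
The mesh of the pilot tends to zero, so the linear interpolation of its data converges uniformly to $W$. By approximation with bounded continuous functionals, $\EE[\,\mathsf F\mid\text{pilot}]\to\mathsf F$ in $L_1$ for every integrable functional $\mathsf F$ of $W|_{[0,1]}$. Thus $T_n=\EE[T\mid\text{pilot}]$ satisfies $\|T_n\|_q\le1$ and $T_n\to T$ in probability. A conditionally most likely value $\lambda_n$ of $\lambda$ satisfies $\PP(\lambda_n=\lambda)\to1$.

Call the $i$-th step \emph{near} if $d(u_i)\le B\delta$, and \emph{far} otherwise. A near step is a single block. After running the pilot, apply on each near step the method of Lemma \ref{val}(ii) with $\eta=\lambda_n^2n^2|\omega_k|$. Put
\[
\widehat X_n=\Lambda(u_N)+\sum_{\text{near}}y_i\,\EE[\chi_i\mid\text{observations}],
\]
and define $V_n$ and $N_n$ for this method as above.

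By \eqref{cost2} and \eqref{chi},
\[
n^3\,\EE\sum_{\text{far}}\chi_i^2\le cn^3\delta^3B^{-9}\le cK^{-3/2}\to0.
\]
Given the pilot, the $\chi_i$ are independent and centred. So the far steps contribute $o_\PP(n^{-3/2})$ to $\sum y_i\chi_i$ and $o_\PP(1)$ to $V_n$.

There are $o_\PP(n)$ near steps. Given the pilot, their contributions to $n(\lambda_n^4V_n+N_n)$ are independent. They are uniformly of order $O_\PP(\log^8n)$, and each has conditional mean at most its value $v$ plus $1$. Chebyshev's inequality and \eqref{diag} therefore give
\[
\lambda^4V_n+N_n\le\kappa\lambda\sqrt S+o_\PP(1).
\]
Combine this with \eqref{tradeoff}. For every limit in law $(V_\infty,N_\infty,\lambda,S)$ of a subsequence of $(V_n,N_n,\lambda,S)$, the function $u\mapsto u^4V_\infty+N_\infty-\kappa u\sqrt S$ is nonnegative on $(0,\infty)$ and vanishes at $\lambda$. So its derivative vanishes there too. Consequently, in probability,
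\[
V_n\to V_\infty=\frac{\kappa\sqrt S}{4\lambda^3},\qquad N_n\to N_\infty=\tfrac34\kappa\lambda\sqrt S\le T.
\]
By \eqref{diag} and the conditional normal approximation, $n^{3/2}(X_1-\widehat X_n)$ converges in law to $\sqrt{V_\infty}\,\mathcal N$. On $\{S>0\}$ we have $\sqrt{V_\infty}=c_*SN_\infty^{-3/2}$, and $V_\infty=0$ otherwise. Since $1-3r_2/(2q)=r_2/p$,
\begin{equation}\label{final}
\|\sqrt{V_\infty}\,\mathcal N\|_p\le(1-\eps)^{-3/2}c_*m_p\|S\|_{r_2}.
\end{equation}

It remains to enforce the budget and to pass from convergence in law to moments. Abort the pilot if it needs more than $\eps n$ evaluations, and abort the second stage if it needs more than $(T_n+\eps)n$. The probability of an abort tends to zero. Also compute $\overline X=\overline X_{\lfloor\eps n\rfloor}$ from \eqref{safe}. The total number of evaluations then has $L_q$-norm at most $(1+3\eps)n$.

For $C>0$ let $\mathcal A_n$ be the event that there is no abort and $|\widehat X_n-\overline X|\le Cn^{-3/2}$. Return $\widehat X_n$ on $\mathcal A_n$ and $\overline X$ otherwise, and call the result $X_n^*$. By \eqref{safe}, the variables $|n^{3/2}(X_1-\widehat X_n)|^p1_{\mathcal A_n}$ are uniformly integrable, and
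\[
\limsup_n\EE|n^{3/2}(X_1-X_n^*)|^p\le\EE|\sqrt{V_\infty}\,\mathcal N|^p+c\,\eps^{-3p/2}\limsup_n\PP(\mathcal A_n^c)^{1/2}.
\]
The sequence $n^{3/2}(\widehat X_n-\overline X)$ is tight, so the last term vanishes as $C\to\infty$. With \eqref{final} we obtain
\[
\limsup_{n\to\infty}n^{3/2}e_n^{p,q}\le\Bigl(\frac{1+3\eps}{1-\eps}\Bigr)^{3/2}c_*m_p\|S\|_{r_2}.
\]
Letting $\eps\to0$ completes the proof of Theorem \ref{Thm3}.\qed

\end{document}
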